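\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qu}{\overline{q}}
\newcommand{\ql}{\underline{q}}

\title{On Oracle-Efficient Universal Portfolios with Side Information:\\
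The Regret Exponent Is One Third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An investor with continuous side information competes for $n$ days against all state-constant rebalanced portfolios whose state function lies in a class of Natarajan dimension $d$. Known strategies with logarithmic regret take time exponential in $d$. This paper determines the best exponent of $n$ in the regret when the class is accessed through polynomially many calls to an offline optimization oracle, with the numbers of stocks and states fixed. For $\sigma$-smooth side information and an arbitrary market, averaging two perturbed leaders gives regret $\widetilde O((d^2n/\sigma)^{1/3})$. Conversely, for every $\epsilon>0$, regret $(n/\sigma)^{1/3-\epsilon}$ is unavoidable on classes of polylogarithmic dimension, even with quasipolynomially many calls. The lower bound covers i.i.d.\ side information. It also covers smoothed probability assignment, which answers a question of Bhatt, Haghtalab, and Shetty (2023). In contrast, probability assignment with i.i.d.\ side information and adversarial outcomes is shown to admit oracle-efficient regret $O(d\log^3 n)$.
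\end{abstract}

\section{Introduction}

Consider a market of $m\ge2$ stocks that runs for $n$ days. On day $t$, an investor observes side information $z_t\in\Zc$ and divides her wealth according to a portfolio $b_t$ in the probability simplex $\Bc\subset\Real^m$. The market then reveals a nonzero vector $x_t\in\Real_{\ge0}^m$ of price relatives, and her wealth is multiplied by $\ip{b_t}{x_t}$. Given a class $\Gc$ of \emph{state functions} $g\colon\Zc\to[S]$, where $S\ge2$, her regret is
\[
\Reg_n=\sup_{g\in\Gc}\ \sup_{\theta_1,\dots,\theta_S\in\Bc}\ \sum_{t=1}^n\log\frac{\ip{\theta_{g(z_t)}}{x_t}}{\ip{b_t}{x_t}}.
\]

\citet{Cover1991} obtained logarithmic regret without side information, and \citet{CO1996} did so for a single state function. \citet{BRK2022} introduced the problem above. For a class of Natarajan dimension $d$, they proved regret $\widetilde O(\sqrt n)$ under i.i.d.\ side information, and sublinear regret for a range of stationary processes. They also showed that any regret bound for probability assignment under the logarithmic loss, if it holds for all outcome sequences, transfers to portfolios. For binary classes, such bounds of logarithmic order are now known for i.i.d.\ and for smoothed side information \citep{BHS2023,WS2026}.

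These strategies mix over a cover of $\Gc$, whose size can be $n^{\Omega(d)}$. \citet{BRK2022} already identified the cover as a computational bottleneck. The usual remedy is to assume that the \emph{offline} problem, finding the best state function on given data, can be solved, and to use its solver as an oracle. For smoothed probability assignment, \citet{BHS2023} obtained oracle-efficient regret of order $n^{4/5}$. They asked whether logarithmic regret is possible, or whether there is a computational barrier to fast rates. General oracle-efficient methods for bounded losses give rates of order $\sqrt n$ \citep{HHSY2022,BDGR2022}.

We show that there is a barrier and that it lies at $n^{1/3}$. The table gives the optimal worst-case regret with polynomially many oracle calls, for fixed $m$ and $S$ and polylogarithmic $d$. A \emph{horse race} is a market in which one stock pays each day, so that investing in it is probability assignment. With unlimited access to $\Gc$, all four entries would be polylogarithmic.
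\begin{center}
\begin{tabular}{l|cc}
 & i.i.d.\ side information & $\sigma$-smooth, $n^{-2}\le\sigma\le1/2$\\\hline
General markets & $n^{1/3\pm o(1)}$ & $(n/\sigma)^{1/3\pm o(1)}$\\
Horse races & $\mathrm{polylog}\,n$ & $(n/\sigma)^{1/3\pm o(1)}$
\end{tabular}
\end{center}
The first column shows that the reduction from portfolios to probability assignment has no oracle-efficient counterpart.

The exponent has a short explanation. Perturbing the offline problem at $K$ random points costs about $\sqrt K$ in regret. The averaged prediction of two perturbed leaders then loses only about $1/K$ per day, because averaging earns a variance bonus that pays for most of their instability. Balancing $\sqrt K$ against $n/K$ gives $n^{1/3}$. Conversely, a class on $k$ points can hide almost $\sqrt k$ bits from the oracle. A market that stays flat while it waits for the right point can charge the investor for one such bit every $k$ days, so $n\approx k^{3/2}$ days cost her almost $n^{1/3}$.

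Section~\ref{sec:review} sets up the model. Section~\ref{sec:main} describes the strategies and states the three theorems, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:related} discusses related work. The Appendix proves three elementary lemmas.

\section{A Review of the Setting}\label{sec:review}

\subsection{Smooth Side Information and Optimization Oracles}

The market and the side information form a stochastic process $(X_t,Z_t)$ that is independent of the investor's private randomness. Let $\Fc_t$ be the $\sigma$-field generated by its first $t$ days, trivial for $t\le0$. Let $\mu$ be a distribution on $\Zc$ from which the investor can sample. For $\sigma\in(0,1]$ and an integer $1\le\tau\le n$, call the process \emph{$(\sigma,\tau)$-smooth} if, for all $t$ and all measurable $A$,
\[
\P(Z_t\in A\mid\Fc_{t-\tau})\le\mu(A)/\sigma .
\]
The case $\tau=1$ is the $\sigma$-smooth model of \citet{RST2011} and \citet{HRS2021}. When $\sigma=\tau=1$, each $Z_t$ has law $\mu$ and is independent of the past; we then say that the side information is i.i.d. The market vector $X_t$ may depend on $Z_t$ and on the past in any way.

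An \emph{oracle} for $\Gc$ receives a finite list of pairs $(z_i,v_i)\in\Zc\times\Real^S$ and returns a function $g\in\Gc$ maximizing $\sum_i v_i(g(z_i))$. Ties are broken by an arbitrary fixed rule. This is cost-sensitive classification. We take $\Gc$ countable to avoid questions of measurability, and assume that its Natarajan dimension is at most $d$, with $d\ge1$. By Natarajan's lemma \citep[Lemma~29.4]{SSBD2014}, $\Gc$ has at most $(S^2k)^d$ restrictions to any $k$ points.

\subsection{Three Elementary Facts}

Let $B=\log(n+m)>1$, and let $\Theta$ be the set of portfolios $(1+i_1,\dots,1+i_m)/(n+m)$, where the $i_j$ are nonnegative integers with sum $n$. Then $|\Theta|\le(n+1)^{m-1}$.

\begin{lemma}\label{lem:grid}
Restricting $\theta_1,\dots,\theta_S$ to $\Theta$ lowers $\Reg_n$ by at most $m$. For $\theta,\theta'\in\Theta$ and any market vector $x$, we have $|\log\ip{\theta}{x}-\log\ip{\theta'}{x}|\le B$.
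\end{lemma}

The next fact is the finite-class bound on offset Rademacher complexity; see \citet{LRS2015}.

\begin{lemma}\label{lem:offset}
Let $\eps_1,\dots,\eps_k$ be independent symmetric variables in $\{-1,0,1\}$, and let $\mathcal V\subset\Real^k$ have at most $e^H$ elements. Then $\E\max_{v\in\mathcal V}\sum_i(\eps_iv_i-\eps_i^2v_i^2/2)\le H$. If $\mathcal V\subset\{0,1\}^k$, then also $\E\max_{v\in\mathcal V}\sum_i\eps_iv_i\le\sqrt{2kH}$.
\end{lemma}

Write $\alpha\vee\lambda=\max\{\alpha,\lambda\}$.

\begin{lemma}\label{lem:calc}
If $|u|\le B$, then $\log\cosh(u/2)\ge u^2/(8+4B)$. If $0<\beta\le\alpha\le1$, then
\[
\int_0^\alpha\log\frac{\alpha}{\beta\vee\lambda}\,d\lambda=\alpha-\beta,
\qquad
\int_0^1\log^2\frac{\alpha\vee\lambda}{\beta\vee\lambda}\,d\lambda\le4\bigl(\sqrt\alpha-\sqrt\beta\bigr)^2 .
\]
\end{lemma}

\section{Main Results}\label{sec:main}

\subsection{General Markets}

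\paragraph{Proposed Strategy}
Set $a=2\tau B$ and $K=\lceil(Sn/(\tau\sigma))^{2/3}d^{1/3}\rceil$. A \emph{perturbation} is a random function
\begin{equation}\label{eq:xi}
\xi(g)=a\sum_{i=1}^K\eps_i\ind{g(\tilde Z_i)=s_i},
\end{equation}
where $\tilde Z_i\sim\mu$, $s_i$ is uniform on $[S]$, $\eps_i$ is a uniform sign, and all of these are independent. Before the first day, draw two independent perturbations $\xi$ and $\xi'$. For each $\theta=(\theta_1,\dots,\theta_S)\in\Theta^S$, put
\[
R^\theta_t(g)=\sum_{i\le t}\log\ip{\theta_{g(z_i)}}{x_i},
\]
and run a fund that acts as follows on day $t$.
\begin{itemize}
\item It calls the oracle twice, to find a maximizer $g_t$ of $R^\theta_{t-1}+\xi$ and a maximizer $g'_t$ of $R^\theta_{t-1}+\xi'$.
\item It holds the portfolio $b_t^\theta=\frac12\bigl(\theta_{g_t(z_t)}+\theta_{g'_t(z_t)}\bigr)$.
\end{itemize}
The investor divides her initial wealth equally among the funds and never transfers wealth between them. She makes at most $2(n+1)^{S(m-1)}$ oracle calls per day, whatever $d$ is, and uses $2K$ samples from $\mu$ in total.

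\paragraph{Performance Guarantee and Examples}

\begin{theorem}[Upper bound]\label{thm:upper}
For every $(\sigma,\tau)$-smooth process, the strategy above satisfies
\[
\E[\Reg_n]\le C\Bigl(\bigl(\tau^2Sd^2n/\sigma\bigr)^{1/3}+\tau Sm\Bigr)\log^2\frac{dmSn}{\sigma},
\]
where $C$ is an absolute constant.
\end{theorem}

Price relatives may be zero or arbitrarily large, and no stationarity is required.

\begin{example}[i.i.d.\ side information]
For fixed $m$ and $S$, the regret is $\widetilde O(d^{2/3}n^{1/3})$. The law $\mu$ need not be known if $O(n^{2/3}d^{1/3})$ samples from it, independent of the process, are available.
\end{example}

\begin{example}[Market history]
Let $Z_t=(X_{t-k},\dots,X_{t-1})$. Suppose that each $X_t$, including those before day $1$, has a conditional density given the past that is at most $\rho$ times the uniform density on a fixed box. Then the process is $(\rho^{-k},k+1)$-smooth with $\mu$ uniform, and the regret is $\widetilde O(d^{2/3}n^{1/3})$ for fixed $m,S,k,\rho$.
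\end{example}

\subsection{A Matching Lower Bound}

In the next theorem a strategy may be randomized, may use unlimited computation, and may know $n$, $\sigma$, and $\mu$. It learns about $\Gc$ only from the oracle and from the data. The oracle returns a full description of its maximizer.

\begin{theorem}[Lower bound]\label{thm:lower}
For every $\epsilon>0$ there are $C$ and $n_0$ such that the following holds for all $n\ge n_0$, $\sigma\in[n^{-2},1]$, and $Q\ge2$. Let $m=S=2$ and let $\mu$ be uniform on $\Zc=[0,1)$. For every strategy that makes at most $Q$ oracle calls in total, there are a class $\Gc$ with
\[
\log|\Gc|\le(\log n)^C\log Q,
\]
an oracle for $\Gc$, and a $(\sigma,1)$-smooth process with price relatives in $\{1/2,1\}$, such that
\[
\E[\Reg_n]\ge(n/\sigma)^{1/3-\epsilon}.
\]
If $\sigma\le1/2$, the market can instead be taken to be a horse race.
\end{theorem}

If $Q$ is at most quasipolynomial in $n$, then $d\le\log_2|\Gc|$ is polylogarithmic, and Theorem~\ref{thm:upper} matches the exponent. On the same class, a uniform mixture of the portfolios of \citet{CO1996} has regret at most $\log|\Gc|+O(\log n)$ on every sequence.

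The winning competitor in the proof holds a single stock in each state. The horse race bound therefore applies to the deterministic experts given by $\Gc$, for which maximizing a truncated log-likelihood is one oracle call. This answers the question of \citet{BHS2023}: logarithmic regret is not achievable oracle-efficiently for general VC classes under smoothed side information.

\subsection{Horse Races with I.I.D.\ Side Information}

In a horse race, $x_t$ is the unit vector of a winner $y_t\in[m]$, and the wealth factor is $b_t(y_t)$. Here we can treat a general countable class $\Pc$ of conditional distributions $p(y|z)$. Assume that $p(y|z)\ge1/(n+m)$ always, and that $\Pc$ has at most $e^H$ restrictions to any $n+1$ points of $\Zc$. Put $R_t(p)=\sum_{i\le t}\log p(y_i|z_i)$.

\paragraph{Proposed Strategy}
Let $W=(\tilde Z,\tilde Y,\lambda)$ have independent components, with $\tilde Z\sim\mu$, $\tilde Y$ uniform on $[m]$, and $\lambda$ uniform on $(0,1)$. Define
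\[
\psi_W(p)=\log\bigl(p(\tilde Y|\tilde Z)\vee\lambda\bigr),
\qquad
\xi_t=\sum_{i=1}^t\eps_i\psi_{W_i}.
\]
The $W_i$ are independent copies of $W$. The $\eps_i$ are independent of them and of each other, and equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. On day $t$, let $U=R_{t-1}+\xi_t$ and
\[
\omega(y)=\exp\Bigl(\max_p\bigl[U(p)+\log p(y|z_t)\bigr]-\max_pU(p)\Bigr).
\]
Compute $\omega'$ in the same way from an independent copy of $\xi_t$, and hold the portfolio
\[
b_t(y)\propto\sqrt{\omega(y)\omega'(y)} .
\]
The term $\max_pU(p)$ cancels in the normalization, so each day takes $2m$ maximizations over $\Pc$.

\begin{theorem}[Fast rate]\label{thm:fast}
For every horse race with i.i.d.\ side information, this strategy satisfies
\[
\E\Bigl[\max_{p\in\Pc}R_n(p)-\sum_{t=1}^n\log b_t(Y_t)\Bigr]\le3456\,mH\log(n+m)\log(n+1).
\]
In particular, for $\Pc=\{z\mapsto\theta_{g(z)}:g\in\Gc,\ \theta\in\Theta^S\}$ it makes at most $2m(n+1)^{S(m-1)}$ oracle calls per day and has $\E[\Reg_n]=O\bigl(m(d+Sm)\log^3(mSn)\bigr)$.
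\end{theorem}

\section{Proofs}\label{sec:proofs}

We write $\E_\xi$ for expectation over the perturbations alone, with the data held fixed.

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $H=d\log(S^2(K+1))$. Step 1 shows that the law of the leader's state is stable at a typical point. Step 2 turns this into a bound for one day, and Step 3 sums over days and funds.

\subsubsection*{Step 1. Stability of the Perturbed Leader}

Fix a function $R\colon\Gc\to\Real$ with finitely many values. With $\max\emptyset=-\infty$, define the random margin
\[
\Delta(z,s)=\max_{g:\,g(z)=s}(R+\xi)(g)-\max_{g:\,g(z)\ne s}(R+\xi)(g),
\]
and put
\[
\qu_s(z)=\P\bigl(\Delta(z,s)>-a\bigr),\qquad
\ql_s(z)=\P\bigl(\Delta(z,s)\ge a\bigr),\qquad
\chi_R(z)=\sum_{s=1}^S\frac{(\qu_s(z)-\ql_s(z))^2}{\qu_s(z)+\ql_s(z)} .
\]
Here and below $0/0=0$.

\begin{lemma}\label{lem:stable}
(a) Suppose that $R'$ has finitely many values, that $\max(R'-R)-\min(R'-R)<a$, and that $g'$ maximizes $R'+\xi$. Then $\ql_s(z)\le\P(g'(z)=s)\le\qu_s(z)$ for all $z$ and $s$.

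(b) $\int\chi_R\,d\mu\le4SH/K$.
\end{lemma}

\begin{proof}
(a) Replacing $R$ by $R'$ moves the margin by less than $a$. So $\Delta(z,s)\ge a$ forces $g'(z)=s$, which in turn forces $\Delta(z,s)>-a$.

(b) Add a $(K+1)$-st independent term to \eqref{eq:xi}, and let $g^\dagger$ maximize $R$ plus all $K+1$ terms. Put $h_i=\ind{g^\dagger(\tilde Z_i)=s_i}$, and let $w_i\in[0,1]$ be the value of $(\qu-\ql)/(\qu+\ql)$ at $(\tilde Z_i,s_i)$. Given all the pairs $(\tilde Z_i,s_i)$, the vector $(w_ih_i)_i$ lies in a set of at most $e^H$ vectors that does not depend on the signs. By Lemma~\ref{lem:offset},
\[
\sum_{i=1}^{K+1}\E\bigl[h_i(\eps_iw_i-w_i^2/2)\bigr]\le H .
\]
Fix $i$ and condition on $(\tilde Z_i,s_i)$. The other $K$ terms form a copy of $\xi$ that is independent of $\eps_i$. If $\eps_i=1$ and their margin at $(\tilde Z_i,s_i)$ exceeds $-a$, then $h_i=1$. If $\eps_i=-1$ and the margin is less than $a$, then $h_i=0$. Since $w_i-w_i^2/2\ge0$, the conditional expectation of the $i$-th summand is at least
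\[
\frac{\qu}{2}\Bigl(w_i-\frac{w_i^2}2\Bigr)-\frac{\ql}{2}\Bigl(w_i+\frac{w_i^2}2\Bigr)=\frac{(\qu-\ql)^2}{4(\qu+\ql)} .
\]
Averaging over $(\tilde Z_i,s_i)$ gives $\frac{K+1}{4S}\int\chi_R\,d\mu\le H$.
\end{proof}

\subsubsection*{Step 2. One Day of One Fund}

Fix the data and $\theta$. Write $R_t=R_t^\theta$, with $R_t=0$ for $t\le0$, and define
\[
\Phi(R)=\E_\xi\max_g(R+\xi)(g),\qquad
\zeta_t^\theta=\min\bigl\{1,\chi_{R_{t-\tau}}(z_t)\bigr\}.
\]

\begin{lemma}\label{lem:day}
$\Phi(R_t)-\Phi(R_{t-1})-\E_\xi\log\ip{b_t^\theta}{x_t}\le4B\zeta_t^\theta$.
\end{lemma}

\begin{proof}
Let $r(s)=\log\ip{\theta_s}{x_t}$. By Lemma~\ref{lem:grid}, its values differ by at most $B$. Let $q$ be the law of $g_t(z_t)$, and let $\bar r$ and $V$ be the mean and variance of $r$ under $q$. The states $s=g_t(z_t)$ and $s'=g_t'(z_t)$ are independent with law $q$, and
\[
\log\ip{b_t^\theta}{x_t}=\frac{r(s)+r(s')}2+\log\cosh\frac{r(s)-r(s')}2 .
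\]
Lemma~\ref{lem:calc} therefore gives
\begin{equation}\label{eq:bonus}
\E_\xi\log\ip{b_t^\theta}{x_t}\ge\bar r+\frac V{4+2B}.
\end{equation}

Let $g^+$ maximize $R_t+\xi$, and let $q^+$ be the law of $g^+(z_t)$. Since $\max(R_t+\xi)\le\max(R_{t-1}+\xi)+r(g^+(z_t))$, we have
\begin{equation}\label{eq:btl}
\Phi(R_t)-\Phi(R_{t-1})-\bar r\le\sum_s(q_s^+-q_s)(r(s)-\bar r).
\end{equation}
The right side is at most $B$.

For a second bound, apply Lemma~\ref{lem:stable}(a) with $R=R_{t-\tau}$ and $z=z_t$. Both $R_{t-1}-R$ and $R_t-R$ oscillate by at most $\tau B<a$. Hence $q_s$ and $q^+_s$ both lie in $[\ql_s,\qu_s]$. Let $\delta_s=\qu_s-\ql_s$, let $\chi_s$ be the $s$-th summand of $\chi_R(z_t)$, and let $\chi=\sum_s\chi_s$. Then
\[
\delta_s^2=\chi_s(2\ql_s+\delta_s)\le\chi_s(2q_s+\delta_s),
\qquad\text{so}\qquad
\delta_s\le\sqrt{2\chi_sq_s}+\chi_s .
\]
By the Cauchy--Schwarz inequality, the right side of \eqref{eq:btl} is at most
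\[
\sqrt{2\chi V}+B\chi\le\frac V{4+2B}+(2+2B)\chi .
\]
Combine each of the two bounds with \eqref{eq:bonus}, and use $B\ge1$.
\end{proof}

\subsubsection*{Step 3. Summing over Days and Funds}

Since $\E_\xi\xi(g)=0$, we have $\Phi(R_n^\theta)\ge\max_gR^\theta_n(g)$. Lemma~\ref{lem:offset} gives $\Phi(0)\le a\sqrt{2KH}$. The investor's wealth is at least $|\Theta|^{-S}$ times that of any fund. Thus Lemmas~\ref{lem:grid} and~\ref{lem:day} give, for any data,
\[
\E_\xi[\Reg_n]\le m+S\log|\Theta|+a\sqrt{2KH}+4B\max_\theta\sum_{t=1}^n\zeta_t^\theta .
\]

The variable $\zeta_t^\theta\in[0,1]$ is $\Fc_t$-measurable, and $R^\theta_{t-\tau}$ is $\Fc_{t-\tau}$-measurable. By smoothness and Lemma~\ref{lem:stable}(b),
\[
\E[\zeta_t^\theta\mid\Fc_{t-\tau}]\le\rho:=\frac{4SH}{\sigma K}.
\]
As $e^u\le1+2u$ on $[0,1]$, it follows that $\E\exp\sum_{t\in T}\zeta_t^\theta\le e^{2\rho|T|}$ for each residue class $T\subset[n]$ modulo $\tau$. Summing over $\theta$ and applying Jensen's inequality gives
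\[
\E\max_\theta\sum_{t\in T}\zeta_t^\theta\le2\rho|T|+S\log|\Theta| .
\]
Adding the $\tau$ classes, we obtain
\[
\E[\Reg_n]\le m+(1+4B\tau)Sm\log(n+1)+2\tau B\sqrt{2KH}+\frac{32BSHn}{\sigma K}.
\]
Substituting the value of $K$ proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We label the two states, and the two stocks, by $\pm1$. For a finite set $A$ of sign vectors, write $h_A(w)=\max_{f\in A}\ip wf$. The construction has positive integer parameters $J\ge2$, $L$, $D$, and $\Lambda$, which are chosen at the end. Put
\begin{equation}\label{eq:params}
M=128\Lambda,\qquad r=64\Lambda D,\qquad k=(JM)^L,
\qquad\text{and assume}\quad\Lambda\ge4JL\log(4k^2).
\end{equation}

\subsubsection*{Step 1. A Small Code Hides a Larger Random Set}

Consider a block of $b\le k$ ordered coordinates. Take a Hadamard matrix whose order is the power of two in $[b,2b)$, and keep its first $b$ columns. Call its rows and their negatives \emph{signed rows}. By orthogonality of the columns, the average of $\ip w\phi^2$ over the rows $\phi$ is $\|w\|_2^2$. So every $w\in\Real^b$ has a signed row $\phi$ with $\ip w\phi\ge\|w\|_2$.

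Let the \emph{code} $\Cc$ consist of all sign vectors on the block that can be cut into at most $3r$ intervals, on each of which they agree with some signed row. Then $|\Cc|\le(4k^2)^{3r}$.

Now let the block be $I\times[M]$ for a finite set $I$. Draw independently a uniform map $\pi\colon I\to[M]$ and a uniform sign vector $\eta$ on the block. Call the coordinates $(c,\pi(c))$ \emph{selected}. The \emph{random embedding} $E$ sends $f\in\{\pm1\}^I$ to
\[
E(f)_{(c,j)}=\begin{cases}\eta_{(c,j)}f_c&\text{if }j=\pi(c),\\ \eta_{(c,j)}&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:hide}
For every $w\in\Real^{I\times[M]}$ and every $A\subset\{\pm1\}^I$ with $\log|A|\le r\Lambda$,
\[
\P\bigl(h_{E(A)}(w)>h_\Cc(w)\bigr)\le5e^{-D}.
\]
\end{lemma}

\begin{proof}
If $w$ has at most $r$ nonzero entries, then $h_\Cc(w)=\|w\|_1$ and there is nothing to prove. Otherwise let $T$ index $r$ entries of largest absolute value, and let $\kappa>0$ be the least of these absolute values. Let $w^\circ$ be $w$ with the entries in $T$ set to zero, and put $W=\|w^\circ\|_2^2$. We show that the number
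\[
\Upsilon=\sum_{i\in T}|w_i|+\frac{\sqrt{rW}}2-\frac{r\kappa}4
\]
separates the two maxima.

\emph{The code reaches $\Upsilon$.} Cut the block into $r/4$ intervals, possibly empty, at the places where the partial sums of $(w_i^\circ)^2$ first reach the multiples of $4W/r$. Each term is at most $\kappa^2$. So on each interval $w^\circ$ has squared norm at least $4W/r-\kappa^2$, and norm at least $2\sqrt{W/r}-\kappa$. Use the best signed row for $w^\circ$ on each interval, and then overwrite the coordinates in $T$ by the signs of $w$. The result has at most $r/4+2r$ pieces. Hence $h_\Cc(w)\ge\Upsilon$.

\emph{The embedded set rarely exceeds $\Upsilon$.} A sum of independent $[0,1]$-valued variables with total mean $\nu$ exceeds $2\nu+D$ with probability at most $e^{(e-1)\nu-2\nu-D}\le e^{-D}$. Let $Y$ be the sum of $(w_i^\circ)^2$ over the selected coordinates. Each of the following statements fails with probability at most $e^{-D}$.
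\begin{enumerate}
\item[(i)] At most $2r/M+D\le r/8$ coordinates of $T$ are selected.
\item[(ii)] $Y\le2W/M+D\kappa^2$.
\item[(iii)] At least $3r/8$ coordinates $i\in T$ have $w_i\eta_i<0$.
\item[(iv)] The sum of $w_i^\circ\eta_i$ over unselected $i$ is at most $\sqrt{2DW}$.
\item[(v)] For all $f\in A$, the sum of $w^\circ_iE(f)_i$ over selected $i$ is at most $\sqrt{2(r\Lambda+D)Y}$.
\end{enumerate}
Statements (i) and (ii) follow from the tail bound just given, because the values $\pi(c)$ are independent. Statements (iii)--(v) follow from Hoeffding's inequality conditionally on $\pi$, using $r/32\ge D$ in (iii) and a union bound in (v).

Suppose that all five hold, and let $f\in A$. By (i) and (iii), $E(f)$ disagrees with the sign of $w$ on at least $r/4$ coordinates of $T$. So $T$ contributes at most $\sum_{i\in T}|w_i|-r\kappa/2$ to $\ip w{E(f)}$. The sum in (iv) is at most $\sqrt{rW}/4$. By (ii) and \eqref{eq:params}, the sum in (v) is at most
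\[
2\sqrt{r\Lambda Y}\le2\sqrt{2r\Lambda W/M}+2\kappa\sqrt{r\Lambda D}=\frac{\sqrt{rW}}4+\frac{r\kappa}4 .
\]
The three bounds add up to $\Upsilon$.
\end{proof}

\subsubsection*{Step 2. A Class Whose Later Stages Are Invisible}

For $0\le l\le L$ we define a random \emph{gadget of level $l$} on a set $I_l$ of $(JM)^l$ coordinates. It has a target $f^*\in\{\pm1\}^{I_l}$ and $J^l$ ordered stages. Each stage $u$ has a set $\Ac_u\subset\{\pm1\}^{I_l}$, a coordinate $c_u\in I_l$, and a finite $\sigma$-field $\Ic_u$ of revealed information. Write $\Ac_{\le u}=\bigcup_{v\le u}\Ac_v$ and $\Ac=\bigcup_u\Ac_u$.

At level $0$ there is one coordinate and one stage. The set is $\{\pm1\}$, the target is a uniform sign, and nothing is revealed.

At level $l\ge1$, let $I_l=[J]\times I_{l-1}\times[M]$, viewed as $J$ blocks. Take $J$ gadgets of level $l-1$, marked by superscripts, and $J$ random embeddings $E_i$ with selection maps $\pi_i$, all independent. Put $e_i=E_i(f^{*i})$ and $f^*=(e_1,\dots,e_J)$. The stages are the pairs $u=(i,v)$ in lexicographic order, where $v$ is a stage of gadget $i$. Define
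\[
\Ac_u=\{e_1\}\times\dots\times\{e_{i-1}\}\times E_i(\Ac_v^i)\times\Cc^{J-i},
\qquad
c_u=\bigl(i,c_v^i,\pi_i(c_v^i)\bigr).
\]
Let $\Ic_u$ be generated by the first $i-1$ gadgets, by $E_1,\dots,E_i$, and by $\Ic_v^i$.

\begin{lemma}\label{lem:gadget}
A gadget of level $l\le L$ has the following properties.
\begin{enumerate}
\item[(a)] $f^*\in\Ac$ and $\log|\Ac|\le r\Lambda$.
\item[(b)] The fields $\Ic_u$ increase with $u$. The field $\Ic_u$ determines $\Ac_v$ and $c_v$ for $v\le u$, and $f^*(c_v)$ for $v<u$. The sign $f^*(c_u)$ is uniform and independent of $\Ic_u$.
\item[(c)] For every $\Ic_u$-measurable $w$, $\ \P\bigl(h_\Ac(w)>h_{\Ac_{\le u}}(w)\mid\Ic_u\bigr)\le5Jle^{-D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All claims are clear at level $0$, and we use induction on $l$.

(a) The target lies in the union of the sets $\Ac_{(J,v)}$. Each level multiplies the size bound by at most $J|\Cc|^{J-1}\le(4k^2)^{3rJ}$. So $\log|\Ac|\le\log2+3rJl\log(4k^2)\le r\Lambda$ by \eqref{eq:params}.

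(b) For $u=(i,v)$, the sign $f^*(c_u)$ is $f^{*i}(c_v^i)$ times an entry of the sign vector of $E_i$, and that entry is determined by $\Ic_u$. The generators of $\Ic_u$ other than $\Ic_v^i$ are independent of gadget $i$. The claims now follow from the definitions and the induction hypothesis.

(c) Let $u=(i,v)$, condition on $\Ic_u$, and split $w$ into blocks $w_1,\dots,w_J$. The map $f\mapsto\ip{w_i}{E_i(f)}$ is now a fixed affine function. By induction, except with probability $5J(l-1)e^{-D}$,
\begin{equation}\label{eq:current}
h_{E_i(\Ac^i)}(w_i)=h_{E_i(\Ac^i_{\le v})}(w_i).
\end{equation}
For $j>i$, the set $\Ac^j$ and the embedding $E_j$ are independent of each other and of $\Ic_u$. By (a) and Lemma~\ref{lem:hide}, except with probability $5Je^{-D}$,
\begin{equation}\label{eq:future}
h_{E_j(\Ac^j)}(w_j)\le h_\Cc(w_j)\qquad\text{for all }j>i.
\end{equation}
Suppose that \eqref{eq:current} and \eqref{eq:future} hold, and take $f\in\Ac\setminus\Ac_{\le u}$. Its first $i-1$ blocks are $e_1,\dots,e_{i-1}$. Its $i$-th block lies in $E_i(\Ac^i)$, since $f^{*i}\in\Ac^i$. For $j>i$, its $j$-th block lies in $E_j(\Ac^j)\cup\Cc$. Comparing block by block, $\ip wf$ is at most the maximum of $\ip w\cdot$ over
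\[
\{e_1\}\times\dots\times\{e_{i-1}\}\times E_i(\Ac^i_{\le v})\times\Cc^{J-i},
\]
which is a subset of $\Ac_{\le u}$.
\end{proof}

\subsubsection*{Step 3. The Market}

Draw a gadget of level $L$, and number its stages $1,\dots,N$, where $N=J^L$. Divide $[0,1/2)$ into $k$ equal cells indexed by $I_L$. Identify each $f\in\Ac$ with the state function that equals $f_c$ on cell $c$ and $+1$ on $[1/2,1)$. This defines $\Gc$. Up to an additive constant, every oracle query is a linear function $\ip w\cdot$ on $\Ac$. The oracle returns a maximizer from the earliest possible set $\Ac_u$, and the lexicographically first one in that set.

The process passes through the stages in order. Stage $u$ ends on the first day of that stage on which $Z_t$ falls in cell $c_u$. Call this day \emph{active}.
\begin{itemize}
\item If $\sigma>1/2$, the $Z_t$ are i.i.d.\ uniform. If $\sigma\le1/2$, then in stage $u$ the variable $Z_t$ is uniform on cell $c_u$ with probability $\min\{1,1/(2\sigma k)\}$, and is otherwise uniform on $[1/2,1)$. In that case it is uniform on $[1/2,1)$ after stage $N$.
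\item On the active day of stage $u$, stock $f^*(c_u)$ has price relative $1$ and the other stock has $1/2$. On all other days both have price relative $1$.
\item In the horse race version, where $\sigma\le1/2$, the winner on every day is stock $f^*(Z_t)$.
\end{itemize}
For each fixed gadget, this process is $(\sigma,1)$-smooth. The competitor who holds stock $f^*(Z_t)$ has wealth factor $1$ every day. The investor's factor is always at most $1$. Say that she \emph{errs} on an active day if she puts weight at most $1/2$ on stock $f^*(c_u)$; her factor is then at most $3/4$. Therefore
\begin{equation}\label{eq:errors}
\Reg_n\ge\log(4/3)\cdot(\text{number of errors}).
\end{equation}

Each day of a stage is active with the same conditional probability, which is at least $\min\{1,1/(4\sigma k)\}$. Assume that
\begin{equation}\label{eq:time}
2N\le n,\qquad8Nk\le n/\sigma,\qquad50JLQ\le e^D .
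\end{equation}
The expected duration of all $N$ stages is then at most $n/2$. By Markov's inequality, all of them end by day $n$ with probability at least $1/2$.

Consider a \emph{truncated} game, in which the oracle maximizes only over $\Ac_{\le u}$ during stage $u$, with the same rule for ties. Let $\Omega$ consist of the investor's randomness and an i.i.d.\ uniform sequence used to generate the $Z_t$. It is independent of the gadget. By Lemma~\ref{lem:gadget}(b), the whole course of the truncated game, up to the choice of portfolio on the active day of stage $u$, is determined by $\Ic_u$ and $\Omega$. This has two consequences.

First, given that the active day of stage $u$ occurs, the investor errs on it with probability at least $1/2$. So she makes at least $N/4$ errors in expectation.

Second, call a query $w$ in stage $u$ \emph{bad} if $h_\Ac(w)>h_{\Ac_{\le u}}(w)$. The event that the $j$-th query is made in stage $u$, and the query itself on that event, are determined by $\Ic_u$ and $\Omega$. Apply Lemma~\ref{lem:gadget}(c) and sum over $u$. The $j$-th query is then bad with probability at most $5JLe^{-D}$. By \eqref{eq:time}, some query is bad with probability at most $1/10$.

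If no query is bad, the real and truncated games coincide through stage $N$. The real game thus has at least $N/4-N/10$ errors in expectation, and \eqref{eq:errors} gives $\E[\Reg_n]\ge N/25$. This is an average over the gadget, so the same bound holds for some fixed gadget.

It remains to choose the parameters. Let $\nu=n/\sigma\in[n,n^3]$ and $\ell=\log\nu$. Fix a positive integer $j$ with $1/(3j+3)<\epsilon$, and set
\[
J=\lceil\ell^j\rceil,\qquad\Lambda=\lceil4J\ell\log(4\nu^2)\rceil .
\]
For large $n$, we have $J\le M\le J\ell^3\le J^{1+3/j}$. Let $L$ be the largest integer with $8(J^2M)^L\le\nu$, and let $D=\lceil\log(50JLQ)\rceil$. Then $1\le L\le\ell$ and $k\le\nu$, so \eqref{eq:params} holds. Also $8N^3\le8Nk\le\nu\le n^3$, so \eqref{eq:time} holds. By maximality of $L$,
\[
N=\frac{J^{L+1}}J\ge\frac{(\nu/8)^{j/(3j+3)}}J\ge25\,\nu^{1/3-\epsilon}
\]
for large $n$. Finally, $\log|\Gc|\le64\Lambda^2D\le(\log n)^C\log Q$ with $C$ depending only on $j$.\qed

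\subsection{Proof of Theorem~\ref{thm:fast}}

The strategy uses only maximum values. In the analysis we may therefore take every maximizer to be the first one in a fixed enumeration of $\Pc$.

\subsubsection*{Step 1. Decomposing the Regret}

Put $\Phi_t(R)=\E_\xi\max_p(R+\xi_t)(p)$ and $\gamma_t(R)=\Phi_{t+1}(R)-\Phi_t(R)$. Let $\Sigma_t=\sum_y\sqrt{\omega(y)\omega'(y)}$ be the normalizer on day $t$. Then
\[
\E_\xi\log b_t(y_t)=\Phi_t(R_t)-\Phi_t(R_{t-1})-\E_\xi\log\Sigma_t .
\]
We have $\Phi_0(0)=0$, $\Phi_n(R_n)\ge\max_pR_n(p)$, and $\log\Sigma_t\le\Sigma_t-1$. So the expectation in the theorem is at most
\begin{equation}\label{eq:decomp}
\sum_{t=1}^n\E\bigl[\gamma_{t-1}(R_{t-1})+\Sigma_t-1\bigr].
\end{equation}

Fix $t$ and condition on $\Fc_{t-1}$ in Steps 2 and 3. Then $R=R_{t-1}$ is fixed and $Z_t\sim\mu$. Let $p^0$ maximize $U=R+\xi_t$, and let $p'$ be the corresponding maximizer for the independent copy. For a fresh $W$, let $p^\pm$ maximize $U\pm\psi_W$. Write $\psi^0,\psi^+,\psi^-$ for the values of $\psi_W$ at $p^0,p^+,p^-$. Optimality gives $\psi^-\le\psi^0\le\psi^+$, and all three lie in $[-B,0]$. Define
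\[
\delta=\E[\psi^+-\psi^-],\qquad
\Gamma=\E\sum_y\Bigl(\sqrt{p^0(y|Z_t)}-\sqrt{p'(y|Z_t)}\Bigr)^2 .
\]

\subsubsection*{Step 2. The Cost of One Day}

The cost of adding one more perturbation term is
\[
\gamma_t(R)=\tfrac14\E\bigl[\max(U+\psi_W)+\max(U-\psi_W)-2\max U\bigr]\le\delta/4 .
\]
The bracket is always nonnegative. On the event $\eps_t=0$, which has probability $1/2$, we have $\xi_t=\xi_{t-1}$. Hence
\begin{equation}\label{eq:grow}
\gamma_{t-1}(R)\le2\gamma_t(R)\le\delta/2 .
\end{equation}

Next fix $U$, $z=Z_t$, and $y$. Note that $p^0(y|z)\le\omega(y)\le1$. For $W=(z,y,\lambda)$, evaluate $U+\psi_W$ at the maximizer in the definition of $\omega(y)$. This gives
\[
\psi^+-\psi^0\ \ge\ \max(U+\psi_W)-\max U-\psi^0\ \ge\ \log\frac{\omega(y)}{p^0(y|z)\vee\lambda}.
\]
The left side is also nonnegative. By Lemma~\ref{lem:calc}, its integral over $\lambda\in(0,1)$ is at least $\omega(y)-p^0(y|z)$. Since $\tilde Z$ has the law of $Z_t$ and $\tilde Y$ is uniform,
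\[
A:=\E\sum_y\bigl(\omega(y)-p^0(y|Z_t)\bigr)\le m\delta .
\]

Let $\Gamma'=\E\sum_y(\sqrt{\omega(y)}-\sqrt{\omega'(y)})^2$. Then $\E\Sigma_t=1+A-\Gamma'/2$. We have $(\sqrt\alpha-\sqrt\beta)^2\le\alpha-\beta$ for $\alpha\ge\beta$, and the square of a sum of three terms is at most three times the sum of their squares. Hence $\Gamma\le3(\Gamma'+2A)$, and so $\E\Sigma_t-1\le2A-\Gamma/6$. Together with \eqref{eq:grow}, this gives
\begin{equation}\label{eq:oneday}
\gamma_{t-1}(R)+\E\Sigma_t-1\le3m\delta-\Gamma/6 .
\end{equation}

\subsubsection*{Step 3. Bounding the Instability}

Let $c(W)=\E[\psi^0\mid W]$ and $V=\E(\psi^0-c(W))^2$. By Lemma~\ref{lem:calc},
\[
V=\tfrac12\E\bigl(\psi_W(p^0)-\psi_W(p')\bigr)^2\le2\Gamma/m .
\]
Let $\eta=1/(144B)$. Conditionally on $W_1,\dots,W_{t+1}$, apply Lemma~\ref{lem:offset} to the vectors $\bigl(\eta(\psi_{W_i}(p)-c(W_i))\bigr)_{i\le t+1}$, of which there are at most $e^H$. Bound the maximum from below by its value at the maximizer of $R+\xi_{t+1}$. By symmetry, the $t+1$ summands have the same expectation. Computing it for the last one gives
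\[
\frac14\Bigl(\eta\delta-\frac{\eta^2}2\E\bigl[(\psi^+-c(W))^2+(\psi^--c(W))^2\bigr]\Bigr)\le\frac H{t+1}.
\]
Since $(\psi^\pm-c)^2\le2(\psi^0-c)^2+2B|\psi^\pm-\psi^0|$, the expectation here is at most $4V+2B\delta$. Using $\eta B\le1/2$, we obtain
\[
\delta\le4\eta V+\frac{8H}{\eta(t+1)},
\qquad\text{and so}\qquad
3m\delta\le24\eta\Gamma+\frac{24mH}{\eta(t+1)} .
\]
As $24\eta\le1/6$, the right side of \eqref{eq:oneday} is at most $3456\,mBH/(t+1)$. Summing in \eqref{eq:decomp} proves the first claim.

For the second claim, take $H=d\log(S^2(n+1))+Sm\log(n+1)$ and apply Lemma~\ref{lem:grid}. For fixed $\theta$, each objective is a sum of terms that depend on $g$ at one point. One maximization over $\Pc$ therefore takes $|\Theta|^S$ oracle calls.\qed

\section{Related Work and Discussion}\label{sec:related}

Both strategies follow a perturbed leader in the sense of \citet{KV2005}. Perturbations built from samples of $\mu$ were used for smoothed online learning by \citet{HHSY2022} and \citet{BDGR2022}, and for the logarithmic loss by \citet{BHS2023}. The last of these, with regret $n^{4/5}\sqrt{d/\sigma}$ from a maximum likelihood oracle, is the closest predecessor of Theorems~\ref{thm:upper} and~\ref{thm:fast}. More recently, \citet{BH2026} and \citet{VBRS2026} obtained oracle-efficient rates of order $\sqrt n$ for classification without access to the distribution, in the i.i.d.\ and smoothed settings respectively.

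The negative variance term that comes from averaging is a known source of fast rates; see \citet{HZC2022}. Predicting from the increments of a potential, as in Theorem~\ref{thm:fast}, follows the relaxation method of \citet{RSS2012}. What is added here is the use of the offset inequality to bound the instability of a perturbed leader by its own variance, together with the clipped perturbation that does this in Hellinger distance.

Lower bounds for online learning with an optimization oracle go back to \citet{HK2016}, and \citet{AHR2025} studied the number of oracle calls in the transductive setting. The closest work to Theorem~\ref{thm:lower} is that of \citet{Wu2026}. He shows that in realizable transductive classification, polynomially many weighted oracle calls cannot recover the logarithmic mistake bound of the halving algorithm. Steps 1 and 2 of Section~\ref{sec:lower} are a construction of the same kind, and we claim no priority for transductive hardness. We give the construction in full because the proof needs its specific parameters. The contribution of Theorem~\ref{thm:lower} is the passage to random side information, with the exponent attained in Theorem~\ref{thm:upper}. The estimate of $h_\Cc$ by a partition into pieces of equal norm borrows an idea of \citet{MS1990}.

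Our assumptions differ from those of \citet{BRK2022}. We do not need stationarity, but we need samples from $\mu$, and our smoothness condition involves the past market as well as the past side information. For smoothed data with an unknown base measure, even realizable classification requires order $\sqrt n$ mistakes \citep{Blanchard2024}; see \citet{LR2026} for the logarithmic loss in that model. For i.i.d.\ side information, we do not know whether the observed history can replace the independent samples in our upper bounds.

Two other questions remain open. The number of oracle calls is polynomial only for fixed $m$ and $S$, because the strategies enumerate $\Theta^S$. We have also not determined the optimal dependence on $d$ in Theorem~\ref{thm:upper}, or the optimal power of the logarithm in Theorem~\ref{thm:fast}.

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:grid}}
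Given $\theta\in\Bc$, choose integers $i_j\ge\lfloor n\theta_j\rfloor$ with sum $n$. The corresponding grid point is at least $n\theta/(n+m)$ in every coordinate. Over $n$ days it loses at most $n\log(1+m/n)\le m$. For $\theta\in\Theta$, the value $\ip\theta x$ lies between $\max_jx_j/(n+m)$ and $\max_jx_j$, which gives the second claim.\qed

\subsection{Proof of Lemma~\ref{lem:offset}}
Since $\cosh v\le e^{v^2/2}$, we have $\E\exp(\eps_iv_i-\eps_i^2v_i^2/2)\le1$. By independence, the exponential of the maximum has expectation at most $|\mathcal V|$, and Jensen's inequality gives the first claim. Applying it to $\lambda\mathcal V$ bounds the second expectation by $H/\lambda+\lambda k/2$ for every $\lambda>0$. Minimizing over $\lambda$ gives the second claim.\qed

\subsection{Proof of Lemma~\ref{lem:calc}}
For $v\ge0$, the inequality $e^{2v}\ge1+2v$ gives $\tanh v\ge v/(1+v)$. Integrating yields $\log\cosh v\ge v^2/(2+2v)$, and we take $v=|u|/2\le B/2$.

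The first integral is evaluated by splitting it at $\lambda=\beta$. In the same way, with $v=\sqrt{\alpha/\beta}\ge1$, the second integral equals
\[
2\bigl(\alpha-\beta-\beta\log(\alpha/\beta)\bigr)=2\beta(v^2-1-2\log v).
\]
This is at most $4\beta(v-1)^2$, because $2(v-1)^2-(v^2-1-2\log v)$ vanishes at $v=1$ and has derivative $2(v-1)^2/v\ge0$.\qed

\end{document}
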